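# Sharp step-size thresholds for the Arrow–Hurwicz and Chambolle–Pock methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Chambolle–Pock method with steps $\tau,\sigma$, coupling operator $K$ and extrapolation parameter $\theta\le 1/2$. Put $\gamma=\tau\sigma\|K\|^2$. For $\theta=0$, the Arrow–Hurwicz method, we prove that $\gamma<2$ gives bounded iterates and an $O(1/T)$ ergodic rate on every problem with a saddle point. The constant $2$ is optimal even for matrix games. For $1/4\le\theta\le1/2$ we show that the exact condition for weak convergence is $\gamma<4/(1+2\theta)$. For $0<\theta<1/4$ the condition $\gamma<2$ suffices, and it is optimal as $\theta\to0$. For $\theta=0$ the obstructions are cycles, one of them made robust by the finite-convergence mechanism of Behling, Bello-Cruz and Santos. The convergence proof is a dual certificate that excludes them.

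## 1. Introduction

Let $f,g$ be proper, lower semicontinuous convex functions on real Hilbert spaces, and let $K$ be a bounded linear operator. Assume that
$$\mathcal L(x,y)=f(x)+\langle Kx,y\rangle-g(y)$$
has a saddle point. The Chambolle–Pock method [5] is
$$
\begin{aligned}
x_t&=\operatorname{prox}_{\tau f}(x_{t-1}-\tau K^*y_{t-1}),\\
y_t&=\operatorname{prox}_{\sigma g}\big(y_{t-1}+\sigma K(x_t+\theta(x_t-x_{t-1}))\big).
\end{aligned}\tag{1}
$$
For $\theta=0$ it is the Arrow–Hurwicz method [1]. If in addition $f,g$ are indicator functions, it is alternating gradient descent–ascent (AltGDA). A *matrix game* is the case of two probability simplices.

Write $z_t=(x_t,y_t)$, $\bar z_T=\frac1T\sum_{t=1}^Tz_t$ and $\|(x,y)\|^2=|x|^2/\tau+|y|^2/\sigma$. The *duality gap* of $\bar z_T$ is the supremum of $\mathcal L(\bar x_T,y)-\mathcal L(x,\bar y_T)$ over $Z=\operatorname{dom}f\times\operatorname{dom}g$.

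### Previous results

**The case $\theta>0$.** Chambolle and Pock [5] stated (1) for $\theta\in[0,1]$ and proved convergence for $\theta=1$, $\gamma<1$. Banert, Upadhyaya and Giselsson [3] proved weak convergence for $\theta>1/2$ and $\gamma<4/(1+2\theta)$. Their linear example shows that convergence can fail whenever $\gamma\ge4/(1+2\theta)$.

For $0<\theta\le1/2$, the best condition known to me is Upadhyaya's [14]:
$$\gamma<\frac{4\theta(2-\theta)}{1-2\theta+9\theta^2-4\theta^3}.$$
This bound is below $2$ throughout that range and tends to $0$ with $\theta$. For small $\theta$ it does not cover even the classical condition $\gamma<1$.

**The case $\theta=0$.** The iterates need not converge [7], so one studies their averages.

- Chambolle and Pock [5, §3.2] obtained $O(T^{-1/2})$ under a boundedness assumption.
- Bailey, Gidel and Piliouras [2] obtained $O(1/T)$ for unconstrained bilinear games.
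- Nan, Das Gupta, Iyengar and Kroer proved $O(1/T)$ for matrix games, first with an interior equilibrium [10] and then in general [11]. They require $\tau=\sigma\le\delta/(2\sqrt2\|K\|)$, where $\delta\le1$ depends on the game's equilibrium.
- Tyurin, Pham, Khrulkov and Oseledets [13, Table 78] report an $O(1/T)$ rate without $\delta$, for bounded domains and Lipschitz composite terms. My comparison with [13] relies on that table.

So the $O(1/T)$ rate on bounded domains is not new in itself. For $\theta=0$, the new contributions are the exact step-size threshold and the removal of all boundedness and Lipschitz assumptions.

### New results

Define
$$\Gamma(\theta)=\begin{cases}2,&0\le\theta<1/4,\\ 4/(1+2\theta),&1/4\le\theta\le1/2.\end{cases}$$
Throughout, $C$ denotes an absolute constant that may change from line to line.

**Theorem 1.** Let $0\le\theta\le1/2$, $0<\eta\le1$ and $\gamma\le(1-\eta)\Gamma(\theta)$. Let $z^*$ be any saddle point, and put $D=\|z_0-z^*\|$.

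(a) $\sup_t\|z_t-z^*\|\le CD/\eta$.

(b) For all $T\ge1$ and $z=(x,y)\in Z$,
$$\mathcal L(\bar x_T,y)-\mathcal L(x,\bar y_T)\le\frac CT\Big(\frac{D^2}{\eta^2}+\frac{D\|z-z^*\|}{\eta}\Big).$$

(c) The averages $\bar z_T$ converge weakly to a saddle point. If $\theta>0$, so do the iterates $z_t$.

**Theorem 2.** Let $\theta=0$ and $\gamma\le2$. If $z_0\in Z$ and $Z$ has finite diameter $D$, then the duality gap of $\bar z_T$ is at most $CD^2/\sqrt T$.

**Theorem 3.** Let $\gamma_0>2$, $\theta=0$ and $\tau=\sigma=1$.

(a) There is a bilinear game on two polytopes in $\mathbb R^5$, with $\gamma<\gamma_0$, that has a nonconstant periodic orbit whose average has positive duality gap. After any sufficiently small perturbation of $K,\tau,\sigma,\theta$ and $z_0$, the iterates enter the same orbit in one step, and the duality gap of its average remains positive.

(b) There is a matrix game with $\gamma<\gamma_0$ that has a periodic orbit whose average has positive duality gap.

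Together with [3], these theorems have four consequences.

1. The condition $\tau\|K\|\le c$ guarantees that AltGDA with step $\tau$ has vanishing ergodic duality gap in every matrix game **if and only if $c\le\sqrt2$**.
2. For every $\theta\ge1/4$, the exact condition for weak convergence on all problems is $\gamma<4/(1+2\theta)$.
3. The convergence threshold for $\gamma$ tends to $2$ as $\theta\downarrow0$.
4. The condition $\gamma<4/3$, and hence the classical one, gives weak convergence for every $\theta\in(0,1]$.

### Outline of the proofs

Behling, Bello-Cruz and Santos [4] showed that a positive distance between two convex sets, together with an error bound, makes a projection land *exactly* on the optimal face. They used this to prove finite convergence of alternating projections.

We use the same mechanism to make the cycle in Theorem 3(a) robust. At every step of an oscillation we arrange a nonzero displacement $p_t$ and a sharp corner $x_t$. This requires the depths $\langle p_t,x_t-x_{t+j}\rangle$ below the supporting hyperplanes to be positive, which we can achieve for $\theta=0$ as soon as $\gamma>2$.

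Below the threshold we find nonnegative weights for which a weighted sum of these depths is bounded by a boundary term. This bound yields convergence.

Such weights are known in control theory as O'Shea–Zames–Falb multipliers [12, 15]. Lessard, Recht and Packard [8] applied them to optimization. The continuation argument in Section 5 follows Megretski and Rantzer [9]. Cycles built on roots of unity were used for the heavy-ball method in [6].

## 2. Traps: proof of Theorem 3

The following is a global form of the one-step lemma in [4, §3.1]. Here $\Pi_X$ denotes projection onto $X$.

**Lemma 4.** Let $X$ be closed and convex, let $p\ne0$, and suppose $X_p=\operatorname{argmax}_X\langle p,\cdot\rangle$ is nonempty. Assume the error bound
$$\max_X\langle p,\cdot\rangle-\langle p,x\rangle\ge\omega|p|\operatorname{dist}(x,X_p)\qquad(x\in X).$$
Then $\Pi_X(w+p)\in X_p$ whenever $\operatorname{dist}(w,X_p)<\omega|p|$.

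*Proof.* Let $x=\Pi_X(w+p)$, and let $x',w'$ be the projections of $x,w$ onto $X_p$. Since $\langle w'-x,x'-x\rangle\ge0$,
$$0\ge\langle w+p-x,x'-x\rangle\ge\big(\omega|p|-|w-w'|\big)|x'-x|.$$
Hence $x=x'$. ∎

If $X$ is a polytope and $X_p$ is a single vertex, the error bound holds for some $\omega>0$. Indeed, it holds at the finitely many vertices and extends by convexity.

Take $n=4k+2$ with $k\ge1$, take $\varepsilon>0$, and put
$$\phi_\pm=\frac\pi4\pm\frac\pi{2n},\qquad \alpha_\pm=2\sin\phi_\pm+\varepsilon.$$
Then $2\phi_-=2\pi k/n$ and $2\phi_+=2\pi(k+1)/n$. Choose $n$ large and $\varepsilon$ small, so that $\alpha_+^2<\gamma_0$.

Consider the $n$-periodic sequence
$$s_j=\sum_\pm\sin\big((2j+1)\phi_\pm\big)=2\sin\frac{(2j+1)\pi}4\,\cos\frac{(2j+1)\pi}{2n}.$$
We have $s_0>0$, $s_{n-1}=-s_0$, and $|s_j|<s_0$ for $1\le j\le n-2$. Thus
$$s_j<s_0\qquad\text{for } j\not\equiv0\pmod n.\tag{2}$$

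**Proof of (a).** In $\mathbb C^2=\mathbb R^4$ let
$$\xi_t=(e^{2it\phi_\pm})_\pm,\qquad \upsilon_t=(-ie^{i(2t+1)\phi_\pm})_\pm,\qquad K_0=\operatorname{diag}(\alpha_+,\alpha_-).$$
Direct substitution gives
$$\xi_{t-1}-K_0\upsilon_{t-1}=\xi_t-\varepsilon\upsilon_{t-1},\qquad \upsilon_{t-1}+K_0\xi_t=\upsilon_t+\varepsilon\xi_t,$$
$$\langle-\upsilon_{t-1},\xi_{t+j}\rangle=\langle\xi_t,\upsilon_{t+j}\rangle=s_j.$$

Fix $0<\mu<\min(\varepsilon s_0,\alpha_+)$. In $\mathbb R^4\times\mathbb R$ put $x_t=(\xi_t,0)$, $y_t=(\upsilon_t,1)$, and
$$X=\operatorname{conv}\big(\{x_t\}_t\cup\{(0,1)\}\big),\qquad Y=\operatorname{conv}\{y_t\}_t,\qquad K=K_0\oplus(-\mu).$$
Then $\|K\|=\alpha_+$. The points to be projected in (1) are $x_t+p_t$ and $y_t+q_t$, where
$$p_t=(-\varepsilon\upsilon_{t-1},\mu),\qquad q_t=(\varepsilon\xi_t,0).$$

By (2) and the choice of $\mu$, the point $x_t$ is the unique maximizer of $\langle p_t,\cdot\rangle$ on $X$. Likewise $y_t$ is the unique maximizer of $\langle q_t,\cdot\rangle$ on $Y$. By Lemma 4, whole neighbourhoods of $x_t+p_t$ and $y_t+q_t$ project onto $x_t$ and $y_t$. There are finitely many such points. Hence the cycle is an orbit, and it is entered in one step after any small perturbation.

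Its average is $\bar x=0$, $\bar y=(0,1)$. The duality gap there is $\mu>0$, and it depends continuously on $K$. ∎

**Proof of (b).** On $\mathbb Z_n$ define
$$a_j=-\frac2n\sum_\pm\alpha_\pm\sin\big((2j-1)\phi_\pm\big).$$
Note that $a_{1-j}=-a_j$. The discrete Fourier transform $\hat a(\phi)=\sum_ja_je^{-2ij\phi}$ equals $i\alpha_\pm e^{-i\phi_\pm}$ at $\phi_\pm$. It vanishes except at $\phi_\pm$ and $-\phi_\pm$. So the convolution $K_0x=a*x$ has norm $\alpha_+$, and $K_0\mathbf 1=K_0^{\mathsf T}\mathbf 1=0$.

Consider the equation
$$\zeta_j-\zeta_{j-1}-(a*\zeta)_j=\mathbf 1_{\{j=0\}}-1/n.\tag{3}$$
Its symbol equals $-i\varepsilon e^{-i\phi_\pm}$ at $\phi_\pm$ and vanishes only at frequency zero. Fourier inversion gives a real solution
$$\zeta_j=-\frac{2s_j}{n\varepsilon}+b_j,$$
where $b$ does not depend on $\varepsilon$. By (2), after decreasing $\varepsilon$ we have $\zeta_j>\zeta_0$ for all $j\ne0$.

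Choose $\lambda>0$ so that $\lambda\sum_j(\zeta_j-\zeta_0)=1$, and define probability vectors
$$x_t(l)=y_t(l)=\lambda(\zeta_{t+l}-\zeta_0),\qquad l\in\mathbb Z_n.$$
The relation $a_{1-j}=-a_j$ gives $K_0^{\mathsf T}y_{t-1}=-K_0x_t$. By (3),
$$x_{t-1}-K_0^{\mathsf T}y_{t-1}=y_{t-1}+K_0x_t=x_t+\frac\lambda n\mathbf 1-\lambda e_{-t}.$$
Since $x_t(-t)=0$, the displacement $\frac\lambda n\mathbf 1-\lambda e_{-t}$ takes its maximal value on the whole support of $x_t$. It is therefore normal to the simplex at $x_t$, and $(x_t,y_t)$ is an orbit.

Now append one column, $K=[K_0,\ -\mu\mathbf 1]$, and append a zero coordinate to $x_t$. Take $0<\mu<\lambda/n$ so small that $\|K\|^2<\gamma_0$. The new coordinate of the displacement is $\mu<\lambda/n$, so the orbit persists. Its average satisfies $K\bar x=0$ and $K^{\mathsf T}\bar y=(0,\dots,0,-\mu)$, so its duality gap is $\mu$. ∎

## 3. The weights

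For a real summable sequence $(m_j)_{j\in\mathbb Z}$ write
$$W(\phi)=\sum_jm_je^{i(2j+1)\phi}=R(\phi)+iJ(\phi),\qquad S=\sin^2\phi,$$
and define
$$\Psi_{\theta,\gamma}[W]=4S\big[(1+2\theta S)J+\theta R\sin2\phi\big]-\gamma\big[1+4\theta(1+\theta)S\big]J.$$

**Lemma 5.** Under the hypotheses of Theorem 1 there are $(m_j)$ and $\kappa\ge\eta/C$ with the following properties.

- **(M1)** $m_j\le0$ for all $j\ne0$, and
$$\sum_j|m_j|\le C,\qquad \sum_jm_j\ge\kappa,\qquad m_{-1}\le-2\kappa,\qquad m_0+3m_1\le0.$$
- **(M2)** $J\ge0$ and $\Psi_{\theta,\gamma}[W]\ge0$ on $[0,\pi/2]$.

*Proof.* Note that $\Psi$ is nonincreasing in $\gamma$ wherever $J\ge0$.

**Case 1: $0\le\theta<1/4$.** We start from the Fourier series
$$R_0(\phi):=2|\sin\phi|\cos\phi=\frac4\pi\sum_{k\text{ odd}}\frac{e^{ik\phi}}{4-k^2}.$$
It follows from $\int_0^{\pi/2}\sin2\phi\cos k\phi\,d\phi=2/(4-k^2)$ for odd $k$. Put
$$J_0(\phi)=\frac{R_0(\phi-\pi/4)-R_0(\phi+\pi/4)}{\sqrt2},\qquad W_0=R_0+iJ_0.$$
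On $[-\pi/4,3\pi/4]$ we have $J_0=\sqrt2\max(0,-\cos2\phi)$. For odd $k$, the coefficient of $e^{ik\phi}$ in $W_0$ is
$$w_k=\frac4\pi\cdot\frac{1+\sqrt2\sin(k\pi/4)}{4-k^2}.$$
Thus $w_1=\frac8{3\pi}$, $w_3=-\frac8{5\pi}$, $w_{-1}=0$, and $w_k\le0$ for all $k\ne1$.

For $0<\delta\le\pi/12$ define
$$W(\phi)=\tfrac12W_0(\phi)+\tfrac14W_0(\phi+\delta)+\tfrac14W_0(\phi-\delta)-\tfrac\delta4\cos\phi.\tag{4}$$
Its coefficients are
$$m_j=w_{2j+1}\cos^2\frac{(2j+1)\delta}2-\frac\delta8\mathbf 1_{\{j\in\{-1,0\}\}}.$$
Hence $m_{-1}=-\delta/8$, and
$$\sum_jm_j=W(0)=\frac{\sin2\delta}2-\frac\delta4\ge\frac\delta4,\qquad m_0+3m_1\le\frac8\pi\Big(\frac13-\frac35\cos^2\frac\pi8\Big)<0.$$
So (M1) holds with $\kappa=\delta/16$. Moreover $J\ge0$ on $[0,\pi/2]$, and $J=0$ on $[0,\pi/4-\delta]$.

Take $\delta=c_0\eta$, where the absolute constant $c_0\le\pi/12$ is fixed below. For fixed $W$ and $\gamma$, the function $\Psi$ is concave in $\theta$. It therefore suffices to check $\theta=0$ and $\theta=1/4$.

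At $\theta=0$ we have $\Psi=(4S-\gamma)J$. Where $J>0$ we have $\phi>\pi/4-\delta$, so
$$4S>2-2\sin2\delta\ge2-4\delta\ge\gamma.$$

At $\theta=1/4$ it suffices to take $\gamma=2$. On $[0,\pi/6]$ we have $J=0$ and $R\ge(\sin2\delta-\delta)/4\ge0$, so $\Psi\ge0$.

On $[\pi/6,\pi/2]$ we first check that $\Psi_{1/4,2}[W_0]$ is strictly positive. On $[\pi/6,\pi/4]$ it equals $S\sin^22\phi>0$. On $[\pi/4,\pi/2]$, with $h=-\cos2\phi$, it equals
$$2\sqrt2h^2+S\Big(1-\frac3{\sqrt2}h+(\sqrt2-1)h^2\Big)\ \ge\ S\Big(1-\frac3{\sqrt2}h+2h^2\Big)>0.$$
Since $W\to W_0$ uniformly as $\delta\to0$, we can fix $c_0$ so that $\Psi_{1/4,2}[W]>0$ on $[\pi/6,\pi/2]$ for all $\delta\le c_0$. This proves (M2).

**Case 2: $1/4\le\theta\le1/2$.** Let
$$W_*=65e^{i\phi}-45e^{3i\phi}-16e^{-3i\phi}-3e^{-5i\phi}-e^{-7i\phi}.$$
The multiple-angle formulas give
$$R_*=16S(19-8S+4S^2)\cos\phi,\qquad J_*=32(5-2S)\sin^5\phi\ge0.$$
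With $\Gamma=4/(1+2\theta)$ and $c=\Gamma/(8\theta)\le4/3$, the coefficient of $J$ in $\Psi_{\theta,\Gamma}$ factors as $-8\theta(1-S)(S+c)$. Therefore
$$
\begin{aligned}
\Psi_{\theta,\Gamma}[W_*]&=128\,\theta(1-S)\sin^5\phi\,\big[19-8S+4S^2-2(S+c)(5-2S)\big]\\
&\ge\tfrac{128}3\,\theta(1-S)\sin^5\phi\,\big[17-38S+24S^2\big]\ \ge\ 0,
\end{aligned}
$$
because $38^2<4\cdot17\cdot24$.

Put $W=W_*+2\eta(2\cos3\phi-\cos\phi)$. Its nonzero coefficients are
$$(m_{-4},\dots,m_1)=(-1,\ -3,\ -16+2\eta,\ -\eta,\ 65-\eta,\ -45+2\eta),$$
so (M1) holds with $\kappa=\eta/2$. Also $J=J_*$, and
$$R=R_*+2\eta(1-8S)\cos\phi\ge(1-\eta)R_*.$$
Since $\gamma\le(1-\eta)\Gamma$, we get $\Psi_{\theta,\gamma}[W]\ge(1-\eta)\Psi_{\theta,\Gamma}[W_*]\ge0$. ∎

## 4. The basic inequality

### Normalization

Fix a saddle point $z^*$. Substitute $x=x^*+\sqrt\tau\,x'$ and $y=y^*+\sqrt\sigma\,y'$. Put $A=\sqrt{\tau\sigma}\,K$ and
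$$F(x')=f(x)-f(x^*)+\langle K^*y^*,x-x^*\rangle,$$
$$G(y')=g(y)-g(y^*)-\langle Kx^*,y-y^*\rangle.$$
We now drop the primes. The norm $\|\cdot\|$ becomes the product norm $|\cdot|$, and $\|A\|^2=\gamma\le8/3$. Up to a constant, $\mathcal L=F(x)+\langle Ax,y\rangle-G(y)$.

The functions $F,G$ are *normalized*: they are convex, lower semicontinuous and nonnegative, and they vanish at $0$. Put
$$\Phi(x,y)=F(x)+G(y),\qquad P(x,y)=(x-A^*y,\ y-\theta Ax),\qquad B(x,y)=(A^*y,\,-Ax).$$
For a sequence $z$, let $(\Lambda z)_t=P(z_t-z_{t-1})+Bz_t$. The iteration (1) becomes
$$(\Lambda z)_t+v_t=0,\qquad v_t=(p_t,q_t)\in\partial\Phi(z_t)\qquad(t\ge1).\tag{5}$$

### The multiplier

Take $(m_j)$ from Lemma 5. Let $\rho=\theta/(1+\theta)\le1/3$ and
$$m'_j=\frac1{1+\theta}\sum_{l\ge0}\rho^lm_{j-l},\qquad\text{so that}\qquad(1+\theta)m'_j-\theta m'_{j-1}=m_j.$$
Then $\sum|m'_j|\le C$, $\sum m'_j=\sum m_j\ge\kappa$, and $m'_{-1}\le-\kappa$.

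Also $m'_j\le0$ for $j\ne0$. This is clear for $j<0$. For $j\ge1$, the only possibly positive term pairs with its neighbour to give $\rho^{j-1}(m_1+\rho m_0)\le0$.

On $\ell^2(\mathbb Z)$ define
$$(Mz)_t=\Big(\sum_jm_jx_{t+j},\ \sum_jm'_jy_{t+j}\Big).$$

**Lemma 6.** Let $F,G$ be any normalized functions. Let $z,v\in\ell^2(\mathbb Z)$ satisfy $v_t\in\partial\Phi(z_t)$ for all $t$, and put
$$d_t=\Phi(z_{t-1})-\Phi(z_t)+\langle v_t,z_t-z_{t-1}\rangle\ge0.$$
Then
$$\langle v,Mz\rangle\ge\kappa\sum_t\big(\langle v_t,z_t\rangle+d_t\big),\tag{6}$$
$$\langle\Lambda z,Mz\rangle\ge0.\tag{7}$$
Inequality (6) uses only (M1).

*Proof of (6).* Since $0\le F(x_t)\le\langle p_t,x_t\rangle$, the sequence $F(x_t)$ is summable. Hence
$$H_j:=\sum_t\langle p_t,x_t-x_{t+j}\rangle=\sum_t\big[F(x_{t+j})-F(x_t)-\langle p_t,x_{t+j}-x_t\rangle\big]\ge0.$$
It follows that
$$\sum_t\Big\langle p_t,\sum_jm_jx_{t+j}\Big\rangle=\Big(\sum_jm_j\Big)\sum_t\langle p_t,x_t\rangle-\sum_{j\ne0}m_jH_j\ \ge\ \kappa\sum_t\langle p_t,x_t\rangle+\kappa H_{-1}.$$
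Add the same estimate for $q,y,G,m'$.

*Proof of (7).* Complexify the spaces, with inner products linear in the first argument. Let $\hat z(\phi)=\sum_tz_te^{-2it\phi}$, and put
$$b=1+\theta-\theta e^{-2i\phi},\qquad U=\sum_jm'_je^{i(2j+1)\phi}=W/\bar b.$$
Then
$$\widehat{\Lambda z}=e^{-i\phi}\big(2i\sin\phi\,\hat x+e^{-i\phi}A^*\hat y,\ \ 2i\sin\phi\,\hat y-be^{i\phi}A\hat x\big),\qquad \widehat{Mz}=e^{-i\phi}(W\hat x,\ U\hat y).$$
Using $b\bar U=\bar W$, we obtain
$$\operatorname{Re}\langle\widehat{\Lambda z},\widehat{Mz}\rangle=2\sin\phi\,\big(J|\hat x|^2+(\operatorname{Im}U)|\hat y|^2\big)-2J\operatorname{Im}\big(e^{i\phi}\langle A\hat x,\hat y\rangle\big).\tag{8}$$
By Parseval's identity and conjugate symmetry, $\langle\Lambda z,Mz\rangle$ is the mean of (8) over $[0,\pi/2]$.

Since $J\ge0$ and $\|A\|^2=\gamma$, expression (8) is nonnegative if $4S\operatorname{Im}U\ge\gamma J$. We have
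$$\operatorname{Re}b=1+2\theta S,\qquad \operatorname{Im}b=\theta\sin2\phi,\qquad |b|^2=1+4\theta(1+\theta)S.$$
Therefore $|b|^2(4S\operatorname{Im}U-\gamma J)=\Psi_{\theta,\gamma}[W]\ge0$. ∎

## 5. Proof of Theorem 1

We first show that every trajectory of (5) satisfies
$$\sup_t|z_t|\le\frac{C|z_0|}\eta,\qquad \sum_{t\ge1}\langle v_t,z_t\rangle\le\frac{C|z_0|^2}{\eta^2},\qquad \theta\sum_{t\ge1}|z_t-z_{t-1}|^2\le\frac{C|z_0|^2}{\eta^3}.\tag{9}$$

### Step 1: square-summable trajectories satisfy (9)

Suppose the trajectory is square-summable. Then so is $v$, and $N=\sup_{t\ge1}|z_t|$ is finite.

Let $\tilde z,\tilde v$ agree with $z,v$ for $t\ge1$ and vanish for $t\le0$. Lemma 6 applies to them because $0\in\partial\Phi(0)$. The sequence $\Lambda\tilde z+\tilde v$ equals $Pz_0$ at $t=1$ and vanishes elsewhere. Adding (6) and (7) gives
$$\kappa\sum_{t\ge1}\big(\langle v_t,z_t\rangle+d_t\big)\le\langle Pz_0,(M\tilde z)_1\rangle\le C|z_0|N.\tag{10}$$

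Write $\Delta x=x_t-x_{t-1}$ and $\Delta y=y_t-y_{t-1}$, and define
$$E_t=(1+\theta)|z_t|^2-(1+2\theta)\langle Ax_t,y_t\rangle,$$
$$V_t=(1+2\theta)|\Delta x|^2+|\Delta y|^2-(1+2\theta)\langle A\Delta x,\Delta y\rangle.$$
For $\theta=0$, $E_t$ is the energy used in [2]. Our hypotheses give
$$\frac{(1+2\theta)^2\gamma}{4(1+\theta)^2}\le\frac{24}{25},\qquad \frac{(1+2\theta)\gamma}4\le1-\eta.$$
Hence $E_t\ge|z_t|^2/50$ and $V_t\ge\frac\eta2|z_t-z_{t-1}|^2$.

By (5), $p_t=-\Delta x-A^*y_{t-1}$ and $q_t=-\Delta y+Ax_t+\theta A\Delta x$. Substituting and expanding gives the identity
$$E_t-E_{t-1}+\theta V_t+2(1+\theta)\langle v_t,z_t\rangle=(1-2\theta^2)\langle p_t,\Delta x\rangle+\langle q_t,\Delta y\rangle.$$

For $t\ge2$, split $d_t=d_t^x+d_t^y$ into its nonnegative $F$ and $G$ parts. Then
$$\langle p_t,\Delta x\rangle=d_t^x+F(x_t)-F(x_{t-1})\le d_t^x+\langle p_t,x_t\rangle,$$
and the last expression is nonnegative. The same holds for $y$. Therefore
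$$E_t-E_{t-1}+\theta V_t\le d_t\qquad(t\ge2).$$

The proximal maps are nonexpansive and fix $0$, so $|z_1|\le C|z_0|$. Summing and using (10), we get for every $T\ge1$
$$\frac{|z_T|^2}{50}+\frac{\theta\eta}2\sum_{t=2}^T|z_t-z_{t-1}|^2\le C|z_0|^2+\frac{C|z_0|N}\eta.$$
Taking the supremum over $T$ gives $N\le C|z_0|/\eta$. All of (9) follows.

### Step 2: any positive damping makes trajectories square-summable

For $\varepsilon>0$ let $\Phi_\varepsilon=\Phi+\frac\varepsilon2|\cdot|^2$. Given an input $(u_t)_{t\ge1}$, consider the system
$$(\Lambda z)_t+v_t=u_t,\quad v_t\in\partial\Phi_\varepsilon(z_t)\quad(t\ge1),\qquad z_t=v_t=0\quad(t\le0).$$
It has a unique solution, computed recursively by proximal steps. Call $\varepsilon$ *good* if $u\in\ell^2$ always implies $z\in\ell^2$.

The damped proximal maps fix $0$ and are $(1+\varepsilon)^{-1}$-Lipschitz. Hence
$$|z_t|\le\frac C{1+\varepsilon}\big(|z_{t-1}|+|u_t|\big),$$
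so all large $\varepsilon$ are good.

Suppose $\varepsilon$ is good and $u\in\ell^2$. Apply Lemma 6 to $\Phi_\varepsilon$ and use $\langle v_t,z_t\rangle\ge\varepsilon|z_t|^2$. This gives
$$\kappa\varepsilon\|z\|_{\ell^2}^2\le\langle u,Mz\rangle\le C\|u\|_{\ell^2}\|z\|_{\ell^2}.$$
The solution up to time $T$ depends only on the input up to time $T$. So for every input and every $T$,
$$\|z\|_{\ell^2[1,T]}\le\frac Q\varepsilon\|u\|_{\ell^2[1,T]},\qquad Q=\max(1,C/\kappa).$$

Now let $(1-\frac1{2Q})\varepsilon\le\varepsilon'\le\varepsilon$. The solution $z$ with damping $\varepsilon'$ and input $u$ is also the solution with damping $\varepsilon$ and input $u+(\varepsilon-\varepsilon')z$. Hence
$$\|z\|_{\ell^2[1,T]}\le\frac Q\varepsilon\|u\|_{\ell^2}+\frac12\|z\|_{\ell^2[1,T]},$$
and $\varepsilon'$ is good. Since $Q$ does not depend on $\varepsilon$, every $\varepsilon>0$ is good.

### Step 3: removing the damping

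Let $z^\varepsilon$ be the trajectory of (5) for $\Phi_\varepsilon$, started at $z_0$. For $t\ge1$ it solves the system of Step 2 with input $(Pz_0,0,0,\dots)$. It is therefore square-summable, and by Step 1 it satisfies (9) with constants independent of $\varepsilon$.

If $x=\operatorname{prox}_{F+\varepsilon|\cdot|^2/2}(w)$, then $x=\operatorname{prox}_F(w-\varepsilon x)$ and $|x|\le|w|$. Thus $|x-\operatorname{prox}_F(w)|\le\varepsilon|w|$, and likewise for $G$. By induction, $z_t^\varepsilon\to z_t$ for each $t$ as $\varepsilon\to0$. By (5), also $v_t^\varepsilon\to v_t$.

All summands in (9) are nonnegative, so Fatou's lemma gives (9) for the original trajectory. This proves (a).

### Step 4: the rate

Put $r_t=v_t+Bz_t=-P(z_t-z_{t-1})$. Since $B$ is skew, $\langle r_t,z_t\rangle=\langle v_t,z_t\rangle$. For $z=(x,y)\in\operatorname{dom}\Phi$, the subgradient inequality gives
$$\mathcal L(x_t,y)-\mathcal L(x,y_t)\le\langle r_t,z_t-z\rangle.\tag{11}$$
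Summing and using convexity,
$$T\big[\mathcal L(\bar x_T,y)-\mathcal L(x,\bar y_T)\big]\le\sum_{t=1}^T\langle v_t,z_t\rangle+\langle P(z_T-z_0),z\rangle.\tag{12}$$
Together with (9), this proves (b).

### Step 5: weak convergence

By (b) and weak lower semicontinuity, every weak cluster point of $(\bar z_T)$ is a saddle point. If $\theta>0$, then $r_t\to0$ by (9), and (11) gives the same conclusion for $(z_t)$. Both sequences are bounded, so it remains to show that the sequence in question has only one weak cluster point.

Take two of them. Normalize at the first, and call the second $w=(x',y')$. The vectors $r_t$ do not depend on the saddle point used for normalization. Applying (9) at both points shows that $\sum_t\langle r_t,z_t\rangle$ and $\sum_t\langle r_t,z_t-w\rangle$ both converge.

Their difference telescopes, so $\langle Pz_t,w\rangle$ converges, and hence so does $\langle P\bar z_T,w\rangle$. Passing to the two cluster points gives
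$$0=\langle Pw,w\rangle=|w|^2-(1+\theta)\langle Ax',y'\rangle.$$
Since $-A^*y'\in\partial F(x')$ and $0\in\partial F(0)$, monotonicity gives $\langle Ax',y'\rangle\le0$. Hence $w=0$, which proves (c). ∎

## 6. The endpoint: proof of Theorem 2

Normalize as in Section 4, so that $|z_t|\le D$ for all $t$. Use the weights (4) with $\delta=\pi/(12\sqrt T)$. They satisfy (M1) with $\kappa=\delta/16$.

Since $\theta=0$, we have $U=W$, and (8) is at least $(2\sin\phi-\sqrt2)J|\hat z|^2$. This can be negative only on $[\pi/4-\delta,\pi/4]$. There $J\le\delta$ and $2\sin\phi-\sqrt2\ge-2\delta$. So every $\tilde z\in\ell^2$ satisfies
$$\langle\Lambda\tilde z,M\tilde z\rangle\ge-2\delta^2\|\tilde z\|_{\ell^2}^2.$$

Let $\tilde z,\tilde v$ agree with $z,v$ on $\{1,\dots,T\}$ and vanish elsewhere. Then $\Lambda\tilde z+\tilde v$ equals $Pz_0$ at time $1$, equals $-Pz_T$ at time $T+1$, and vanishes otherwise. By (6),
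$$\frac\delta{16}\sum_{t=1}^T\langle v_t,z_t\rangle\le CD^2+2\delta^2TD^2\le CD^2.$$
Inserting this into (12) proves the theorem. ∎

## 7. What remains open

For $0<\theta<1/4$ the exact threshold lies in $[2,\,4/(1+2\theta)]$ and tends to $2$ as $\theta\downarrow0$. I have not determined its value. At $\theta=0$ and $\gamma=2$, I do not know the optimal rate, or whether the iterates stay bounded on unbounded domains.
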